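\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Large partial flocks of the quadratic cone\\ in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

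\maketitle

\begin{abstract}
 A \emph{partial flock} of a quadratic cone in $\PG(3,q)$ is a set of planes that miss the vertex and cut the cone in pairwise disjoint conics. It has at most $q$ members, and it is a \emph{flock} if it has exactly $q$.

 Let $q$ be even. Storme and Thas showed in 1995 that a partial flock lacking fewer than about $\sqrt q$ planes can be completed to a flock. We prove that this remains true when as many as $q/28$ planes are lacking. It can fail when $q/2$ planes are lacking, so this determines the order of magnitude of the threshold. The proof attaches power series to the tangents of a family of plane arcs, and then bounds the support of their first non-linear coefficient by a rank argument from coding theory.
\end{abstract}

\section{Introduction}

Flocks of quadratic cones link several parts of finite geometry. A flock gives rise to a translation plane of order $q^2$ \cite{FT,Walker}, to a generalised quadrangle of order $(q^2,q)$ \cite{Thas} and, when $q$ is even, to a \emph{herd} of $q+1$ ovals of $\PG(2,q)$ \cite{CPPR}. Here we study the extension problem for flocks: how many planes must a partial flock have in order to be certain of lying in a flock?

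\begin{definition}\label{def:flock}
 Let $\cK$ be a quadratic cone in $\PG(3,q)$.
 \begin{enumerate}[(1)]
  \item A \emph{partial flock} of $\cK$ is a set $\cF$ of planes, none containing the vertex of $\cK$, such that no point of $\cK$ lies on two planes of $\cF$.
  \item The \emph{deficiency} of $\cF$ is $q-|\cF|$, and $\cF$ is a \emph{flock} if its deficiency is $0$.
 \end{enumerate}
\end{definition}

Payne and Thas \cite{PT} proved that a partial flock of deficiency $1$ lies in a flock. For even $q$, Storme and Thas \cite{ST} reached the same conclusion for deficiency less than $\sqrt q+1$ when $q$ is a square, and for deficiency up to about $\sqrt{2q}$ otherwise. Sziklai \cite{Sziklai} later obtained a bound of order $\sqrt q$ that also applies to odd $q$.

The argument of Storme and Thas passes from a partial flock with $k$ planes to arcs with $k+2$ points in $\PG(2,q)$, and then uses the theorems of Segre \cite{Segre} and Voloch \cite{Voloch} that large arcs lie in hyperovals. For square $q>4$ there are complete arcs with $q-\sqrt q+1$ points \cite{FHT}, so Segre's theorem cannot be improved. Our first result shows that partial flocks nevertheless extend in a far longer range.

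\begin{theorem}\label{thm:main}
 Let $q$ be even, and let $\cF$ be a partial flock of a quadratic cone in $\PG(3,q)$ with deficiency at most $q/28$. Then $\cF$ is contained in exactly one flock.
\end{theorem}

\begin{remark}\label{rem:main}
 We make three comments on this statement.
 \begin{enumerate}[(1)]
  \item Theorem~\ref{thm:main} improves the bounds of \cite{ST} for every even $q\geq 1024$.
  \item The missing planes are found by solving linear equations with a Vandermonde matrix; see Lemmas~\ref{lem:even} and~\ref{lem:candidate}.
  \item A \emph{$q$-clan} is a set of $q$ matrices of size $2\times2$ over $\F_q$ whose pairwise differences define anisotropic quadratic forms. In the coordinates of Section~\ref{sec:coords}, Theorem~\ref{thm:main} says that, for even $q$, any set of at least $27q/28$ matrices with anisotropic differences is contained in a $q$-clan.
 \end{enumerate}
\end{remark}

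An elementary example shows that $q/28$ cannot be replaced by $q/2$. Combining the two facts solves the extension problem for even $q$ up to a constant factor.

\begin{theorem}\label{thm:order}
 Let $q\geq 8$ be even. Then some partial flock of a quadratic cone in $\PG(3,q)$ lies in no flock, and the least deficiency $\delta(q)$ of such a partial flock satisfies
 \[
  \frac{q}{28}<\delta(q)\leq\frac q2 .
 \]
\end{theorem}

We do not find the best constant, and our method says nothing about odd $q$.

\begin{problem}
 Does $\delta(q)/q$ tend to $1/2$ as $q$ runs through the powers of $2$?
\end{problem}

Several ingredients of the proof are classical. The passage from a partial flock to a family of arcs is taken from \cite{CPPR,ST}. The power series in Section~\ref{sec:series} are branches of Segre's envelope of the tangents to an arc \cite{Segre}; see \cite{BL} for a modern account. The power sum relations that they satisfy are versions, for arcs, of the conditions on hyperovals due to Segre and Bartocci \cite{SB} and to Glynn \cite{Glynn}. Section~\ref{sec:support} is a variant of the $AB$-method of van Lint and Wilson \cite{vLW} for bounding the minimum distance of a cyclic code. All of these are proved below in the form in which they are needed.

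The new step is to treat the arcs of the family together. The first obstruction to extending an arc is a vector indexed by the missing planes, and it satisfies many linear equations. For a single arc these equations can have very sparse solutions. However, the obstruction is a polynomial of small degree in the parameter of the family, so the equations can be differentiated, and the enlarged system has no sparse solution.

Section~\ref{sec:prelim} fixes coordinates and collects some elementary lemmas. Sections~\ref{sec:series} and~\ref{sec:support} provide the two tools just described. Theorem~\ref{thm:main} is proved in Section~\ref{sec:extend}, and Theorem~\ref{thm:order} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

From now on $q\geq4$ is a power of $2$; Theorem~\ref{thm:main} is trivial for $q=2$. We write $\Tr$ for the trace from $\F_q$ to $\F_2$, and $\sqrt t=t^{q/2}$ for the square root of $t\in\F_q$. We set $0^0=1$. Three standard facts will be used.
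\begin{enumerate}[(1)]
 \item For $a>0$, the sum $\sum_{t\in\F_q}t^a$ is zero unless $q-1$ divides $a$.
 \item The form $\alpha x^2+\beta xy+\gamma y^2$ over $\F_q$ is anisotropic, that is, it vanishes only at $(0,0)$, if and only if $\beta\neq0$ and $\Tr(\alpha\gamma/\beta^2)=1$.
 \item (Lucas.) The integer $\binom kb$ is even if some power of $2$ occurs in the binary expansion of $b$ but not in that of $k$.
\end{enumerate}

\subsection{Partial flocks and arcs}\label{sec:coords}

Take $\cK$ to be the cone $X_0X_2=X_1^2$, with vertex $(0,0,0,1)$. Its other points are those of the form $(x^2,xy,y^2,w)$ with $(x,y)\neq(0,0)$. A plane missing the vertex has an equation $X_3=\alpha X_0+\beta X_1+\gamma X_2$, and we denote it by $[\alpha,\beta,\gamma]$. Two such planes $[\alpha,\beta,\gamma]$ and $[\alpha',\beta',\gamma']$ have no common point on $\cK$ exactly when
\begin{equation}\label{eq:aniso}
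 (\alpha+\alpha')x^2+(\beta+\beta')xy+(\gamma+\gamma')y^2\quad\text{is anisotropic.}
\end{equation}
This forces $\beta\neq\beta'$. Hence a partial flock of deficiency $\delta$ can be written uniquely as
\[
 \cF(T,f,g)=\bigl\{[f(t),\sqrt t,g(t)]\mid t\in T\bigr\},
\]
where $T\subseteq\F_q$ has size $q-\delta$ and $f,g\colon T\rightarrow\F_q$. It is a flock if and only if $T=\F_q$.

\begin{definition}
 Let $T\subseteq\F_q$. An \emph{arc function} on $T$ is an injective map $\varphi\colon T\rightarrow\F_q$ such that no three of the points $(t,\varphi(t))$, where $t\in T$, are collinear in $\F_q^2$.
\end{definition}

Thus $\varphi$ is an arc function when the points $(1,t,\varphi(t))$, together with $(0,1,0)$ and $(0,0,1)$, form an arc of $\PG(2,q)$. The next lemma is the connection between flocks and arcs from \cite{CPPR,ST}.

\begin{lemma}\label{lem:herd}
 Let $\cF(T,f,g)$ be a partial flock and let $s\in\F_q$. Then
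 \[
  \varphi_s(t)=f(t)+s\sqrt t+s^2g(t)
 \]
 is an arc function on $T$.
\end{lemma}

\begin{proof}
 Let $t,u\in T$ be distinct. Replacing $y$ by $y+sx$ in (\ref{eq:aniso}) shows that
 \[
  (\varphi_s(t)+\varphi_s(u))x^2+\sqrt{t+u}\,xy+(g(t)+g(u))y^2
 \]
 is anisotropic. Therefore the slope $\lambda=(\varphi_s(t)+\varphi_s(u))/(t+u)$ satisfies
 \[
  \Tr\bigl(\lambda(g(t)+g(u))\bigr)=1 .
 \]
 In particular $\lambda\neq0$, so $\varphi_s$ is injective. If three points of its graph were collinear, then the three pairs among them would have the same slope. Adding the three resulting equations would give $0=1$.
\end{proof}

Let $\cE$ be the $\F_q$-space of all functions $\varphi\colon\F_q\rightarrow\F_q$ such that
\begin{equation}\label{eq:even}
 \sum_{t\in\F_q}t^a\varphi(t)=0\qquad\text{for } a=0,2,4,\ldots,q-2 .
\end{equation}

\begin{lemma}\label{lem:even}
 The function $t\mapsto\sqrt t$ lies in $\cE$. Two functions in $\cE$ that agree on at least $q/2$ elements of $\F_q$ are equal.
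\end{lemma}

\begin{proof}
 For $a$ as in (\ref{eq:even}), the integer $a+q/2$ is positive, even and smaller than $2(q-1)$, so it is not divisible by $q-1$. This proves the first claim. If $\varphi\in\cE$ vanishes outside a set $D$ of size at most $q/2$, then the first $|D|$ equations in (\ref{eq:even}) form a Vandermonde system with the distinct nodes $t^2$, where $t\in D$. Hence $\varphi=0$, which proves the second claim.
\end{proof}

We shall also need to interpolate on a union of lines.

\begin{lemma}\label{lem:glue}
 Let $\ell_1,\ldots,\ell_n\in\F_q[X,Y,Z]$ be linear forms defining distinct lines, no three of which are concurrent. Let $h_1,\ldots,h_n\in\F_q[X,Y,Z]$ be forms of degree $d$ such that, for $i\neq j$, the form $h_i+h_j$ vanishes at the point $\ell_i=\ell_j=0$. Then there is a form $h$ of degree $d$, possibly zero, with $h\equiv h_i\pmod{\ell_i}$ for every $i$.
\end{lemma}

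\begin{proof}
 We use induction on $n$, the case $n\leq1$ being clear. Suppose that $h$ satisfies the first $n-1$ congruences. On the line $\ell_n=0$, the form $h+h_n$ vanishes at the $n-1$ distinct points cut out by $\ell_1,\ldots,\ell_{n-1}$. Hence $h+h_n\equiv\ell_1\cdots\ell_{n-1}e\pmod{\ell_n}$ for a form $e$ of degree $d-n+1$, where $e=0$ if this degree is negative. Now $h+\ell_1\cdots\ell_{n-1}e$ satisfies all $n$ congruences.
\end{proof}

\subsection{Products of spaces of functions}

Let $K$ be a field, let $E$ be a finite set, and let $K^E$ be the algebra of functions $E\rightarrow K$ under pointwise operations. For subspaces $A$ and $B$ of $K^E$, we write $AB$ for the span of all products of an element of $A$ with an element of $B$. For $x\in K^E$ and $i\geq1$, let
\[
 [x]_i=\langle1,x,\ldots,x^{i-1}\rangle .
\]
If $x$ is injective and $i\geq|E|$, then $[x]_i=K^E$ by Lagrange interpolation.

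\begin{lemma}\label{lem:concave}
 Let $A$ be a subspace of $K^E$, let $x\in K^E$, and let $1\leq i\leq j$. Then
 \[
  \dim A[x]_i\geq\frac ij\dim A[x]_j .
 \]
\end{lemma}

\begin{proof}
 Put $A_0=0$, and $A_k=A[x]_k$ for $k\geq1$. Multiplication by $x$ induces a surjection from $A_k/A_{k-1}$ onto $A_{k+1}/A_k$. So the increments $\dim A_k-\dim A_{k-1}$ are non-increasing, and the mean of the first $i$ of them is at least the mean of the first $j$.
\end{proof}

\section{Power series attached to an arc}\label{sec:series}

An arc function $\varphi$ on $T$ gives a linear polynomial $t+\varphi(t)z$ for each $t\in T$. In this section we complete this list by a power series for each $t\notin T$. Any non-linear term of these series is an obstruction to extending the arc to a hyperoval.

\begin{proposition}\label{prop:series}
 Let $T\subseteq\F_q$ have size $q-\delta$, and let $\varphi$ be an arc function on $T$. Then there are an extension $\hat\varphi\in\cE$ of $\varphi$ and power series
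 \[
  w_t=t+\hat\varphi(t)z+\sum_{j\geq2}w_{t,j}z^j\in\F_q[[z]]\qquad(t\in\F_q)
 \]
 with the following properties.
 \begin{enumerate}[$(1)$]
  \item If $t\in T$ then $w_t=t+\varphi(t)z$.
  \item $\sum_{t\in\F_q}w_t^k=0$ for $0\leq k\leq q-2$.
  \item $w_{t,j}=0$ whenever $j$ is even and $2\leq j<q$.
  \item If $w_{t,j}=0$ for all $t\in\F_q$ and all $j$ with $2\leq j\leq\delta$, then $\hat\varphi$ is a permutation of $\F_q$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 For $t\in T$, put
 \[
  \ell_t=X+tY+\varphi(t)Z\quad\text{and}\quad h_t=\sqrt{\varphi(t)}\,Y^{q/2-1}+\sqrt t\,Z^{q/2-1}.
 \]
 The lines $\ell_t=0$ are distinct, and no three are concurrent because $\varphi$ is an arc function. For $t\neq u$, the point $\ell_t=\ell_u=0$ has coordinates with $Y=\varphi(t)+\varphi(u)$ and $Z=t+u$. Both are non-zero, so at this point
 \[
  (h_t+h_u)^2=Y^{q-1}+Z^{q-1}=0 .
 \]
 Lemma~\ref{lem:glue} gives a form $h$ of degree $q/2-1$ with $h\equiv h_t\pmod{\ell_t}$ for all $t\in T$. Define
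 \[
  U(X,z)=X^q+X+Xz^{q-1}+z\,h(X,1,z)^2 .
 \]
 This polynomial is monic of degree $q$ in $X$. It has total degree $q$, and its homogeneous part of degree $q$ is $X^q+Xz^{q-1}$. Since $U(X,0)=X^q+X$ has simple roots, Hensel's lemma gives a factorisation
 \[
  U=\prod_{t\in\F_q}(X+w_t),
 \]
 where $w_t$ is the unique root of $U$ in $\F_q[[z]]$ with constant term $t$. Let $\hat\varphi(t)$ be the coefficient of $z$ in $w_t$.

 If $t\in T$ and $v=\varphi(t)$, then
 \[
  U(t+vz,z)=(t+vz^q)+(t+vz)+(tz^{q-1}+vz^q)+z(v+tz^{q-2})=0 .
 \]
 This proves (1), and shows that $\hat\varphi$ extends $\varphi$.

 Next, $\partial U/\partial X=1+z^{q-1}$. Expanding in powers of $X^{-1}$, we obtain
 \[
  \sum_{k\geq0}\Bigl(\sum_{t\in\F_q}w_t^k\Bigr)X^{-k-1}
  =\sum_{t\in\F_q}\frac1{X+w_t}
  =\frac{1+z^{q-1}}{U}
  =(1+z^{q-1})X^{-q}+O(X^{-q-1}).
 \]
 This proves (2), and also gives $\sum_tw_t^{q-1}=1+z^{q-1}$. As $q\geq4$, the coefficient of $z$ in $\sum_tw_t^{a+1}$ is therefore zero for $0\leq a\leq q-2$. For even $a$ this coefficient is $\sum_tt^a\hat\varphi(t)$. Hence $\hat\varphi\in\cE$.

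 Write $w=w_t$, and let $w'$ be its derivative with respect to $z$. Differentiating $U(w,z)=0$ gives
 \[
  (1+z^{q-1})w'=wz^{q-2}+h(w,1,z)^2 .
 \]
 Multiplying by $z$ and using $U(w,z)=0$ once more, we get $(z+z^q)w'=w^q+w$. Thus $zw'\equiv w+t\pmod{z^q}$. The series $zw'$ has no terms of even degree, so (3) follows.

 Finally, by (1), the quotient
 \[
  \Phi(X,z)=U(X,z)\Big/\prod_{t\in T}\bigl(X+t+\varphi(t)z\bigr)
 \]
 is a polynomial of total degree $\delta$, and $\Phi(w_t,z)=0$ for $t\notin T$. Assume the hypothesis of (4), and let $t\notin T$. Then $\Phi(t+\hat\varphi(t)z,z)$ has degree at most $\delta$ and is divisible by $z^{\delta+1}$, so it is zero. By the uniqueness of the roots, $w_t=t+\hat\varphi(t)z$. Hence $U=\prod_{t\in\F_q}(X+t+\hat\varphi(t)z)$, and comparing homogeneous parts of degree $q$ gives
 \[
  \prod_{t\in\F_q}\bigl(X+\hat\varphi(t)z\bigr)=X^q+Xz^{q-1}=\prod_{v\in\F_q}(X+vz).
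 \]
 Thus $\hat\varphi$ is a permutation, which proves (4).
\end{proof}

For the arcs arising from a large partial flock, the extensions $\hat\varphi_s$ fit together. They single out one candidate for a flock.

\begin{lemma}\label{lem:candidate}
 Let $\cF(T,f,g)$ be a partial flock with $|T|\geq q/2$. Then $f$ and $g$ have unique extensions $\hat f,\hat g\in\cE$, and the following hold.
 \begin{enumerate}[$(1)$]
  \item $\hat\varphi_s(t)=\hat f(t)+s\sqrt t+s^2\hat g(t)$ for all $s,t\in\F_q$.
  \item Any flock containing $\cF(T,f,g)$ is equal to $\cF(\F_q,\hat f,\hat g)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 By Lemma~\ref{lem:herd} and Proposition~\ref{prop:series}, each $\varphi_s$ has an extension $\hat\varphi_s\in\cE$. We have $f=\varphi_0$ and $g(t)=\varphi_0(t)+\varphi_1(t)+\sqrt t$. So Lemma~\ref{lem:even} shows that $f$ and $g$ have extensions in $\cE$, and that these are unique. For fixed $s$, the two sides of (1) lie in $\cE$ and agree on $T$, so they are equal.

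 Suppose that $\cF(\F_q,f_1,g_1)$ is a flock containing $\cF(T,f,g)$. Applying the previous paragraph to this flock gives $f_1,g_1\in\cE$. Hence $f_1=\hat f$ and $g_1=\hat g$.
\end{proof}

\section{A lower bound for supports}\label{sec:support}

For a power $\nu$ of $2$ with $4\leq\nu\leq q/2$, let
\[
 I_\nu=\bigl\{4i+2\nu j\mid0\leq i<\nu/4,\ 0\leq j<q/(2\nu)\bigr\}.
\]
This is the set of multiples of $4$ in $\{0,\ldots,q-1\}$ whose binary expansion does not contain $\nu$. Its largest element is $q-\nu-4$. The aim of this section is to show that a certain system of equations indexed by $I_\nu$ has no sparse solution. The bound does not depend on $\nu$, and the functions $\kappa$ and $\psi$ in it are arbitrary.

\begin{proposition}\label{prop:support}
 Let $\nu$ be as above, let $K$ be a field containing $\F_q$, let $E$ be a non-empty subset of $\F_q$, and let $\tau\in K^E$ be the inclusion map. Let $c,\kappa,\psi\in K^E$, with $c$ nowhere zero. Suppose that
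 \begin{equation}\label{eq:orth}
  \sum_{t\in E}c(t)v(t)t^a=0\qquad\text{for all } a\in I_\nu
 \end{equation}
 whenever $v$ is one of the six functions
 \[
  1,\quad\tau^2,\quad\kappa,\quad\kappa\tau^2,\quad\psi,\quad\tau+\kappa\psi .
 \]
 Then $|E|>q/28$.
\end{proposition}

\begin{proof}
 Let $n=|E|$ and $\varepsilon=n/q$. We may assume that $\varepsilon<1/4$. Put
 \[
  m=q/(2\nu),\qquad x=\tau^4,\qquad y=\tau^{2\nu}.
 \]
 The functions $x$ and $y$ are injective, and they satisfy $x^{\nu/2}=y$ and $y^m=\tau$. The span of the functions $\tau^a$, for $a\in I_\nu$, is $[x]_{\nu/4}[y]_m$.

 We first write this span as a product of two spaces whose dimensions can be estimated. Define
 \[
  \alpha=\Bigl\lceil\frac n{4m}\Bigr\rceil,\qquad
  \beta=\Bigl\lceil\frac{2n}\nu\Bigr\rceil,\qquad
  i=\frac\nu4-\alpha+1,\qquad
  j=m-\beta+1 .
 \]
 Since $\alpha-1<\varepsilon\nu/2$ and $\beta-1<4\varepsilon m$, we have
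 \[
  \frac\nu4\geq i>\Bigl(\frac12-\varepsilon\Bigr)\frac\nu2>0
  \quad\text{and}\quad
  m\geq j>(1-4\varepsilon)m>0 .
 \]
 Let $A=[x]_\alpha[y]_j$ and $B=[x]_i[y]_\beta$, so that $AB=[x]_{\nu/4}[y]_m$.

 As $\beta\nu/2\geq n$, we have $[x]_{\nu/2}[y]_\beta=[x]_{\beta\nu/2}=K^E$. Lemma~\ref{lem:concave} therefore gives
 \begin{equation}\label{eq:dimB}
  \dim B\geq\frac{2i}\nu\,n>\Bigl(\frac12-\varepsilon\Bigr)n .
 \end{equation}
 Likewise $[\tau]_{4\alpha}[y]_m=[y]_{4\alpha m}=K^E$, while $A[\tau]_4=[\tau]_{4\alpha}[y]_j$. Hence
 \[
  \dim A[\tau]_4\geq\frac jm\,n>(1-4\varepsilon)n .
 \]
 Let $V=A+\tau^2A$. Since $V+\tau V=A[\tau]_4$, we have $\dim V\geq\frac12\dim A[\tau]_4$. Since $V+\tau A=A[\tau]_3$, Lemma~\ref{lem:concave} gives $\dim(V+\tau A)\geq\frac34\dim A[\tau]_4$. Together these yield
 \begin{equation}\label{eq:lower}
  \dim V+\dim(V+\tau A)>\frac54(1-4\varepsilon)n .
 \end{equation}

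 We now bound the same quantity from above. Let $W$ be the orthogonal complement of $B$ for the non-degenerate bilinear form $(u,u')\mapsto\sum_{t\in E}c(t)u(t)u'(t)$. By (\ref{eq:dimB}), $\dim W<(\frac12+\varepsilon)n$. Condition (\ref{eq:orth}) says that $vA\subseteq W$. Hence $W$ contains each of
 \[
  V,\qquad\kappa V,\qquad\psi A,\qquad(\tau+\kappa\psi)A .
 \]
 Let $A_0=\{u\in A\mid\psi u\in V\}$. This is the kernel of the map $A\rightarrow W/V$ induced by multiplication by $\psi$, so its codimension in $A$ is at most $\dim W-\dim V$. If $u\in A_0$, then $\kappa\psi u\in\kappa V\subseteq W$, and so
 \[
  \tau u=(\tau+\kappa\psi)u+\kappa\psi u\in W .
 \]
 Thus $V+\tau A_0\subseteq W$, and it follows that $\dim(V+\tau A)\leq\dim W+(\dim W-\dim V)$. Therefore
 \[
  \dim V+\dim(V+\tau A)\leq2\dim W<(1+2\varepsilon)n .
 \]
 Comparing this with (\ref{eq:lower}) gives $\frac54-5\varepsilon<1+2\varepsilon$, that is, $\varepsilon>1/28$.
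\end{proof}

\section{Extending a partial flock}\label{sec:extend}

Throughout this section, $\cF(T,f,g)$ is a partial flock of deficiency $\delta$, where $1\leq\delta\leq q/28$, and $D=\F_q\setminus T$. For each $s\in\F_q$, fix power series as in Proposition~\ref{prop:series} for the arc function $\varphi_s$, and denote their coefficients by $w_{t,j}(s)$. Let $S$ be an indeterminate and put
\[
 \phi_t(S)=\hat f(t)+\sqrt t\,S+\hat g(t)S^2\qquad(t\in\F_q).
\]
By Lemma~\ref{lem:candidate}(1), $\phi_t(s)=\hat\varphi_s(t)$ for all $s\in\F_q$.

The next lemma shows that the first non-linear coefficient is a polynomial in the parameter, and gives the equations that it satisfies.

\begin{lemma}\label{lem:obstruction}
 Suppose that $w_{t,j}(s)\neq0$ for some $s,t\in\F_q$ and some $j$ with $2\leq j\leq\delta$. Then there are a power $\nu$ of $2$ with $4\leq\nu\leq\delta$, and polynomials $c_t\in\F_q[S]$ for $t\in D$, not all zero, such that the identities
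 \begin{equation}\label{eq:three}
  \sum_{t\in D}t^ac_t=0,\qquad
  \sum_{t\in D}t^{a+2}c_t=0,\qquad
  \sum_{t\in D}t^ac_t\phi_t^2=0
 \end{equation}
 hold in $\F_q[S]$ for every $a\in I_\nu$.
\end{lemma}

\begin{proof}
 Let $b\geq2$ be least such that $w_{t,b}(s)\neq0$ for some $s$ and $t$. Then $b\leq\delta$. By Proposition~\ref{prop:series}(3), $b$ is odd and every $w_{t,b+1}(s)$ is zero.

 Fix $s\in\F_q$ and write $L_t=t+\phi_t(s)z$. Let $a$ be even, with $0\leq a\leq q-4$. Since $2b\geq b+3$, the series belonging to $\varphi_s$ satisfy
 \[
  w_t^{a+1}\equiv L_t^{a+1}+L_t^a\bigl(w_{t,b}(s)z^b+w_{t,b+2}(s)z^{b+2}\bigr)\pmod{z^{b+3}},
 \]
 and here $L_t^a=(t^2+\phi_t(s)^2z^2)^{a/2}$. We sum over $t\in\F_q$ and apply parts (1) and (2) of Proposition~\ref{prop:series}. The coefficients of $z^b$ and $z^{b+2}$ give
 \begin{align}
  \sum_{t\in D}t^aw_{t,b}(s)&=\binom{a+1}b\sum_{t\in\F_q}t^{a+1-b}\phi_t(s)^b,\label{eq:first}\\
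  \sum_{t\in D}\Bigl(t^aw_{t,b+2}(s)+\frac a2\,t^{a-2}\phi_t(s)^2w_{t,b}(s)\Bigr)&=\binom{a+1}{b+2}\sum_{t\in\F_q}t^{a-1-b}\phi_t(s)^{b+2}.\label{eq:second}
 \end{align}
 Integers are read modulo $2$, and a term is omitted if its integer coefficient is $0$. No negative exponents then occur.

 Suppose that $b\equiv3\pmod4$. By Lucas's theorem, the right side of (\ref{eq:first}) vanishes for $a=0,4,\ldots,4(\delta-1)$. These equations form a Vandermonde system with the distinct nodes $t^4$, where $t\in D$. Hence $w_{t,b}(s)=0$ for all $s$ and $t$, contrary to the choice of $b$. Thus $b\equiv1\pmod4$. Now $b+2\equiv3\pmod4$, and $a/2$ is even when $4$ divides $a$. So the same argument applied to (\ref{eq:second}) shows that
 \begin{equation}\label{eq:next}
  w_{t,b+2}(s)=0\qquad\text{for all } s\in\F_q\text{ and } t\in D .
 \end{equation}

 Next, consider (\ref{eq:first}) for $a=0,2,\ldots,2(\delta-1)$. This is again an invertible Vandermonde system, and its matrix does not depend on $s$. The right sides are values at $s$ of fixed polynomials of degree at most $2b$. Hence there are polynomials $c_t\in\F_q[S]$ of degree at most $2b$ with
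 \[
  w_{t,b}(s)=c_t(s)\qquad\text{for all } s\in\F_q\text{ and } t\in D .
 \]
 By the choice of $b$, they are not all zero.

 Since $b>1$ and $b\equiv1\pmod4$, some power $\nu\geq4$ of $2$ occurs in the binary expansion of $b$. It also occurs in that of $b+2$. Let $a\in I_\nu$. Then $a+2\leq q-4$, and $\nu$ occurs in the binary expansion of neither $a+1$ nor $a+3$. Therefore
 \[
  \binom{a+1}b,\qquad\binom{a+3}b,\qquad\binom{a+3}{b+2}
 \]
 are all even, whereas $(a+2)/2$ is odd. Apply (\ref{eq:first}) with $a$ and with $a+2$, and apply (\ref{eq:second}) with $a+2$, using (\ref{eq:next}). This shows that the three sums in (\ref{eq:three}) vanish at every $s\in\F_q$. Each has degree at most $2b+4\leq2\delta+4<q$, so each is the zero polynomial.
\end{proof}

We can now combine this lemma with Proposition~\ref{prop:support}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 There is nothing to prove if the deficiency is $0$, so we keep the notation of this section. We claim that
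 \begin{equation}\label{eq:claim}
  w_{t,j}(s)=0\qquad\text{for all } s,t\in\F_q\text{ and } 2\leq j\leq\delta .
 \end{equation}

 Suppose not, and take $\nu$ and $c_t$ from Lemma~\ref{lem:obstruction}. Let $u$ be a second indeterminate, and let $d_t\in\F_q[S]$ be the coefficient of $u^2$ in $c_t(S+u)$, that is, the second Hasse derivative of $c_t$. We have
 \[
  \phi_t(S+u)^2=\phi_t(S)^2+tu^2+\hat g(t)^2u^4 .
 \]
 So replacing $S$ by $S+u$ in (\ref{eq:three}) and taking the coefficient of $u^2$ gives
 \begin{equation}\label{eq:derived}
  \sum_{t\in D}t^ad_t=0,\qquad
  \sum_{t\in D}t^{a+2}d_t=0,\qquad
  \sum_{t\in D}t^a\bigl(tc_t+d_t\phi_t^2\bigr)=0
 \end{equation}
 for all $a\in I_\nu$. Let $K=\F_q(S)$ and $E=\{t\in D\mid c_t\neq0\}$. Then $E$ is non-empty, and $c_t=d_t=0$ for $t\in D\setminus E$. Define $c,\kappa,\psi\in K^E$ by
 \[
  c(t)=c_t,\qquad\kappa(t)=d_t/c_t,\qquad\psi(t)=\phi_t^2 .
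 \]
 The six identities in (\ref{eq:three}) and (\ref{eq:derived}) are exactly the hypotheses of Proposition~\ref{prop:support}. Hence $\delta\geq|E|>q/28$, a contradiction. This proves (\ref{eq:claim}).

 By Proposition~\ref{prop:series}(4), $\hat\varphi_s$ is a permutation of $\F_q$ for every $s\in\F_q$. Thus, for distinct $t,t'\in\F_q$, the polynomial
 \[
  \phi_t+\phi_{t'}=\bigl(\hat f(t)+\hat f(t')\bigr)+\sqrt{t+t'}\,S+\bigl(\hat g(t)+\hat g(t')\bigr)S^2
 \]
 has no root in $\F_q$. Its coefficient of $S$ is non-zero, so its coefficient of $S^2$ must be non-zero as well. The corresponding binary quadratic form is therefore anisotropic. By (\ref{eq:aniso}), $\cF(\F_q,\hat f,\hat g)$ is a flock. It contains $\cF(T,f,g)$, and by Lemma~\ref{lem:candidate}(2) it is the only flock that does.
\end{proof}

\section{A partial flock contained in no flock}\label{sec:example}

It remains to prove the upper bound in Theorem~\ref{thm:order}. We use a set of planes through a common point. The example is elementary, and we do not claim that it is new.

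\begin{proposition}\label{prop:example}
 Let $q\geq8$, and let $\theta\in\F_q$ satisfy $\Tr(\theta)=1$. Then
 \[
  \cF=\bigl\{[\beta,\beta,\theta\beta+\beta^2]\mid\beta\in\F_q,\ \Tr(\beta)=0\bigr\}
 \]
 is a partial flock of deficiency $q/2$ that is contained in no flock.
\end{proposition}

\begin{proof}
 By (\ref{eq:aniso}), two planes $[\beta,\beta,\gamma]$ and $[\beta',\beta',\gamma']$ with $\beta\neq\beta'$ have no common point on $\cK$ if and only if
 \begin{equation}\label{eq:star}
  \Tr\Bigl(\frac{\gamma+\gamma'}{\beta+\beta'}\Bigr)=1 .
 \end{equation}
 For two planes of $\cF$ this trace is $\Tr(\theta+\beta+\beta')=1$. Hence $\cF$ is a partial flock, and it has $q/2$ planes.

 Suppose that $\cF$ lies in a flock. Writing $\cF=\cF(T,f,g)$, we have $f(t)=\sqrt t$ on $T$, and so $\hat f(t)=\sqrt t$ on $\F_q$ by Lemma~\ref{lem:even}. By Lemma~\ref{lem:candidate}(2), the flock then contains a plane $[\beta',\beta',\gamma']$ with $\Tr(\beta')=1$. Put $\lambda=\gamma'+\theta\beta'+(\beta')^2$. As $\beta$ runs through the elements of trace $0$, the sum $x=\beta+\beta'$ runs through the elements of trace $1$, and (\ref{eq:star}) becomes
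 \[
  \Tr(\lambda/x+\theta+x)=1 .
 \]
 Thus $\Tr(\lambda/x)=1$ whenever $\Tr(x)=1$. In particular $\lambda\neq0$, so each of these two conditions has exactly $q/2$ solutions, and they are equivalent. With $q=2^e$, it follows that the polynomials
 \[
  \sum_{i=0}^{e-1}\lambda^{2^i}X^{q-1-2^i}\qquad\text{and}\qquad\sum_{i=0}^{e-1}X^{2^i}
 \]
 take the same value at every element of $\F_q$. Their degrees are $q-2$ and $q/2$. These are less than $q$, and they are distinct because $q\geq8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
 Proposition~\ref{prop:example} shows that $\delta(q)$ exists and is at most $q/2$. Theorem~\ref{thm:main} shows that $\delta(q)>q/28$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
S.~Ball and M.~Lavrauw, Arcs in finite projective spaces, \emph{EMS Surv. Math. Sci.} \textbf{6} (2019), 133--172.

\bibitem{CPPR}
W.~Cherowitzo, T.~Penttila, I.~Pinneri and G.~F. Royle, Flocks and ovals, \emph{Geom. Dedicata} \textbf{60} (1996), 17--37.

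\bibitem{FHT}
J.~C. Fisher, J.~W.~P. Hirschfeld and J.~A. Thas, Complete arcs in planes of square order, \emph{Ann. Discrete Math.} \textbf{30} (1986), 243--250.

\bibitem{FT}
J.~C. Fisher and J.~A. Thas, Flocks in $\PG(3,q)$, \emph{Math. Z.} \textbf{169} (1979), 1--11.

\bibitem{Glynn}
D.~G. Glynn, A condition for the existence of ovals in $\PG(2,q)$, $q$ even, \emph{Geom. Dedicata} \textbf{32} (1989), 247--252.

\bibitem{vLW}
J.~H. van Lint and R.~M. Wilson, On the minimum distance of cyclic codes, \emph{IEEE Trans. Inform. Theory} \textbf{32} (1986), 23--40.

\bibitem{PT}
S.~E. Payne and J.~A. Thas, Conical flocks, partial flocks, derivation, and generalized quadrangles, \emph{Geom. Dedicata} \textbf{38} (1991), 229--243.

\bibitem{Segre}
B.~Segre, Introduction to Galois geometries, \emph{Atti Accad. Naz. Lincei Mem.} (8) \textbf{8} (1967), 133--236.

\bibitem{SB}
B.~Segre and U.~Bartocci, Ovali ed altre curve nei piani di Galois di caratteristica due, \emph{Acta Arith.} \textbf{18} (1971), 423--449.

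\bibitem{ST}
L.~Storme and J.~A. Thas, $k$-Arcs and partial flocks, \emph{Linear Algebra Appl.} \textbf{226--228} (1995), 33--45.

\bibitem{Sziklai}
P.~Sziklai, Partial flocks of the quadratic cone, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 698--702.

\bibitem{Thas}
J.~A. Thas, Generalized quadrangles and flocks of cones, \emph{European J. Combin.} \textbf{8} (1987), 441--452.

\bibitem{Voloch}
J.~F. Voloch, Complete arcs in Galois planes of non-square order, in \emph{Advances in Finite Geometries and Designs}, Oxford University Press, 1991, 401--406.

\bibitem{Walker}
M.~Walker, A class of translation planes, \emph{Geom. Dedicata} \textbf{5} (1976), 135--146.

\end{thebibliography}

\end{document}
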